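# A short proof of Mochizuki's theorem on the 3-cocycles of Alexander quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki gave an explicit basis for the third cohomology of the Alexander quandle $\mathbb F_q[T]/(T-\omega)$. We reprove this theorem in every characteristic, with the corrections that its printed statement requires. Rescaling the monomial basis turns the quandle differential into the associated graded of the group cohomology differential. The theorem then follows from one long exact sequence and one triangular matrix.

## 1. Statement and background

Let $q$ be a power of a prime $p$, let $\omega\in\mathbb F_q\setminus\{0,1\}$, and let $k$ be a field containing $\mathbb F_q$. Let $X$ be the quandle $\mathbb F_q$ with $x*y=\omega x+(1-\omega)y$.

A quandle $n$-cochain is a function $f:X^n\to k$ that vanishes when two adjacent arguments are equal. The cohomology $H_Q^*(X;k)$ is defined [CJKLS] by the differential

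$$
\delta f(z_1,\dots,z_{n+1})=\sum_{i=1}^{n+1}(-1)^{i-1}\bigl(f(z_1*z_i,\dots,z_{i-1}*z_i,z_{i+1},\dots)-f(z_1,\dots,z_{i-1},z_{i+1},\dots)\bigr).
$$

Following [M2], use the coordinates $U_i=z_i-z_{i+1}$ for $i<n$, and $U_n=z_n$. The $n$-cochains have the basis

$$
[a_1|\cdots|a_n]:=U_1^{a_1}\cdots U_n^{a_n},\qquad 0<a_1,\dots,a_{n-1}<q,\quad 0\le a_n<q,
$$

and the differential becomes

$$
\delta f=\sum_{j=1}^n(-1)^j\bigl(f(\omega U_1,\dots,\omega U_{j-1},\omega U_j+U_{j+1},U_{j+2},\dots)-f(U_1,\dots,U_{j-1},U_j+U_{j+1},U_{j+2},\dots)\bigr).\tag{1}
$$

### The cocycles

The symbols $a,b,c,d$ always denote elements of $P=\{1,p,\dots,q/p\}$. We often use that $\omega^r\ne1$ for every power $r$ of $p$.

Let $\chi(x,y)$ be the reduction modulo $p$ of $((x+y)^p-x^p-y^p)/p$, and put

$$
\begin{aligned}
E_0(pa,b)&=\bigl(\chi(\omega U_1,U_2)-\chi(U_1,U_2)\bigr)^a\,U_3^b,\\
E_1(a,pb)&=U_1^a\,\bigl(\chi(U_2,U_3)-\chi(U_2,\omega^{-1}U_3)\bigr)^b.
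\end{aligned}
$$

Let

$$
\mathcal S=\{(a,b,c,d)\in P^4:\ a<c,\ b<d,\ \omega^{a+c}=\omega^{b+d}=1\}.
$$

Let $\mathcal Q\subset\mathcal S$ consist of the quadruples with $b\le c$ (with $b<c$ if $p=2$) that fall under one of these cases:

1. $\omega^{a+b}=1$.
2. $\omega^{a+b}\ne1$ and $c>d$.
3. $p$ is odd, $\omega^{a+b}\ne1$ and $c=d$.
4. $p$ is odd, $\omega^{a+b}\ne1$, $\omega^a=\omega^b$, $b\le a$ and $c<d$.
5. $p=2$, $\omega^{a+b}\ne1$, $\omega^a=\omega^b$, $b<a$ and $c\le d$.

For such a quadruple define

$$
\Gamma(a,b,c,d)=[a|b+c|d]+
\begin{cases}
0&\text{in Case 1},\\[2pt]
-[b|a+d|c]+\dfrac{\omega^{a+b}-1}{\omega^b-1}\bigl([a|b|c+d]-[a+b|d|c]\bigr)&\text{in Case 2},\\[6pt]
\tfrac12(1+\omega^a)[a|b|2c]&\text{in Case 3},\\[2pt]
[b|a+c|d]+(1+\omega^a)[a+b|c|d]&\text{in Cases 4, 5}.
\end{cases}
$$

All exponents in these polynomials are less than $q$.

**Theorem 1 (Mochizuki's theorem, corrected).** *The following polynomials are cocycles, and their classes form a basis of $H^3_Q(X;k)$:*

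- $[a|b|0]$, *for $a<b$ and $\omega^{a+b}=1$;*
- $[a|b|c]$, *for $a<b<c$ and $\omega^{a+b+c}=1$;*
- $E_0(pa,b)$, *for $a<b$ and $\omega^{pa+b}=1$;*
- $E_1(a,pb)$, *for $a\le b$ and $\omega^{a+pb}=1$;*
- $\Gamma(a,b,c,d)$, *for $(a,b,c,d)\in\mathcal Q$.*

This is [M2, Theorem 2.11 and Remark 2.12]. The statement printed there is not literally true: for example, its list contains nonzero coboundaries. Section 5 gives the four differences and proves that each change is needed. None restricts $p$, $q$ or $\omega$.

### Previous work

Mochizuki computed $H^2_Q$, and $H^3_Q$ for $q=p$, in [M1]. His proof of the general case [M2] uses two nested filtrations by divisibility of exponents and a family of derivative operators. It passes through four reductions and ends with a simultaneous descending induction on two propositions. Corrected statements appear in Nosaka's papers [N1, N2]; the second credits the corrections to Mandemaker [Ma].

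Starting from Mochizuki's list, Nosaka [N1, N2] showed that these cocycles come from group cocycles through the Inoue–Kabaya map [IK]. A nonabelian group is needed for the $\Gamma$'s.

There are also homotopy-theoretic approaches. Clauwens [C] computed the cohomology of dihedral quandles of odd prime order in all degrees. Nosaka [N3] described the third homology of regular Alexander quandles, away from the prime $2$, in terms of the associated group. Most recently, Nosaka [N4, N5] related quandle homology to the loop space of the $p$-completed classifying space of the inner automorphism group, and the Inoue–Kabaya map to the homology suspension. These last results apply to many more quandles, and rest on deloopings and localization. To my knowledge, the explicit basis for general $q$ has been proved only by Mochizuki's method.

### What is new

The contribution is the proof, whose key step is the isomorphism of complexes in Lemma 4. Its only outside inputs are the Künneth formula and the cohomology ring of an elementary abelian $p$-group. It uses no earlier result on quandle cohomology, no homotopy theory and no spectral sequence.

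For $n\ge1$, let $\mathcal H^n$ be the subspace of the group cohomology $H^n((\mathbb F_q,+);k)$ fixed by the automorphism $z\mapsto\omega z$. We first prove the following.

**Theorem 2.** *There is an exact sequence*

$$
0\longrightarrow\mathcal H^2\oplus\mathcal H^3\xrightarrow{\ \alpha\ }H^3_Q(X;k)\xrightarrow{\ \rho\ }\mathcal H^2\otimes\mathcal H^2\xrightarrow{\ \smile\ }\mathcal H^4.
$$

The first four families of Theorem 1 will give a basis of the image of $\alpha$. The $\Gamma$'s will map to a basis of the kernel of the cup product.

## 2. The quandle complex as an associated graded complex

A *word* is a monomial $w=[a_1|\cdots|a_n]$ with $n\ge1$ and $0<a_i<q$ for all $i$. Its *degree* is $n$, and its *weight* is $|w|=\sum a_i$. The *position* of a bar is the sum of the letters to its left. A bar at position $s$ is *neutral* if $\omega^s=1$.

The words form a basis of the normalized cochains of positive degree of the group $(\mathbb F_q,+)$. The cup product is concatenation. The group differential inserts one bar in all possible ways:

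$$
D[a_1|\cdots|a_n]=\sum_{j=1}^n(-1)^j\sum_{0<i<a_j}\binom{a_j}{i}[a_1|\cdots|a_{j-1}|i|a_j-i|a_{j+1}|\cdots|a_n].\tag{2}
$$

Define $\partial$ by the same formula, but with each term multiplied by $\omega^s-1$, where $s=a_1+\dots+a_{j-1}+i$ is the position of the new bar. The operators $\delta$, $D$ and $\partial$ all preserve weight.

Let $J$ be the span of the words with $\omega^{|w|}=1$.

**Lemma 3.** *We have $\partial^2=0$. For $n\ge2$, the map $(u,v)\mapsto[u|0]+v$ induces an isomorphism*

$$
H^{n-1}(J,\partial)\oplus H^n(J,\partial)\cong H^n_Q(X;k).
$$

*Proof.* Apply (1) to a monomial and expand by the binomial theorem. This gives the formula defining $\partial$, with the range enlarged to $0\le i\le a_j$. The term $(j,i)=(1,0)$ is zero. For $j<n$, the terms $(j,a_j)$ and $(j+1,0)$ cancel. Hence, for a word $w$ of degree $n$,

$$
\delta w=\partial w+(-1)^n(\omega^{|w|}-1)[w|0],\qquad \delta[w|0]=[\partial w|0].\tag{3}
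$$

The second identity gives $\partial^2=0$.

If $[u|0]+v$ is an $n$-cocycle of weight $N$, then (3) gives $\partial u=(-1)^{n-1}(\omega^N-1)v$. Therefore

$$
\delta u=(-1)^{n-1}(\omega^N-1)\bigl([u|0]+v\bigr).
$$

So the weights with $\omega^N\ne1$ contribute no cohomology. In the remaining positive weights, (3) splits the complex into two copies of $(J,\partial)$, one shifted by a degree. Weight zero consists of the constants in degree one. ∎

From now on, $J$ carries the differential $D$ unless $\partial$ is specified. It is a differential graded algebra without unit, and $H^n(J)=\mathcal H^n$ for $n\ge1$. Write $J^r$ for its $r$-th power under concatenation, and put $B=J/J^2$.

For a word $w$, let $m(w)\in k^\times$ be the product of $\omega^s-1$ over the positions $s$ of its non-neutral bars. Put $\Theta(w)=m(w)\,w$.

**Lemma 4.** *Concatenation and $\Theta$ give isomorphisms of complexes*

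$$
\bigoplus_{r\ge1}B^{\otimes r}\ \cong\ \bigoplus_{r\ge1}J^r/J^{r+1}\ \cong\ (J,\partial).
$$

*Proof.* Cutting a word of $J$ at a bar gives two words of $J$ exactly when the bar is neutral. Thus $J^r/J^{r+1}$ has as a basis the words of $J$ with exactly $r-1$ neutral bars. Each is uniquely a product of $r$ words of $J$ without neutral bars. Together with the Leibniz rule, this gives the first isomorphism.

Inserting a bar does not change the positions of the old bars. So the differential of $J^r/J^{r+1}$ consists of the terms of (2) whose new bar is not neutral. Exactly these terms survive in $\partial$, where they carry the extra factor $\omega^s-1$. If $w'$ is obtained from $w$ by inserting a non-neutral bar at position $s$, then $m(w')=(\omega^s-1)m(w)$. Hence the diagonal bijection $\Theta$ is a chain map. ∎

## 3. Proof of Theorem 2

First, $H^1(J,\partial)=0$. Indeed, a 1-cocycle $f$ satisfies $f(0)=0$ and $f(\omega U_1+U_2)=f(U_1+U_2)$. Setting $U_2=-U_1$ gives $f=0$, because $\omega\ne1$.

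By Lemma 4, $H^1(B)=0$. Since $B$ is zero in degree $0$, the Künneth formula gives

$$
H^n(B^{\otimes r})=0\quad(n<2r),\qquad H^4(B^{\otimes2})=H^2(B)\otimes H^2(B).
$$

Lemmas 3 and 4 now yield

$$
H^3_Q(X;k)\cong H^2(B)\oplus H^3(B).\tag{4}
$$

Also $H^n(J^r)=0$ for $n<2r$. This follows by descending induction on $r$, since $J^r/J^{r+1}\cong B^{\otimes r}$ and $J^r$ is zero in degree $n$ when $r>n$.

In particular $H^2(J^2)=H^3(J^2)=0$. The long exact sequence of $0\to J^2\to J\to B\to0$ therefore gives $\mathcal H^2\cong H^2(B)$ and an exact sequence

$$
0\to\mathcal H^3\to H^3(B)\to H^4(J^2)\to\mathcal H^4.\tag{5}
$$

Consider the maps induced by multiplication and projection,

$$
\mathcal H^2\otimes\mathcal H^2\longrightarrow H^4(J^2)\longrightarrow H^4(J^2/J^3)=H^2(B)\otimes H^2(B).
$$

Their composite is an isomorphism. The second map is injective, because $H^4(J^3)=0$. Hence the first map is an isomorphism, and it identifies the last arrow of (5) with the cup product. Combining (4) and (5) proves Theorem 2. ∎

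The proof also gives formulas for the two maps.

- Let $\Phi$ multiply each word by $\prod(\omega^s-1)$, taken over *all* its bars. This is the projection $J\to B$ followed by $\Theta$. Thus $\alpha(u,v)=[\Phi u|0]+\Phi v$. Up to normalization, $\Phi$ is the Inoue–Kabaya map in the form used in [N2].
- The map $\rho$ is the connecting map in (5). Let $z\in J$ be a $\partial$-cocycle of degree $3$ whose words have no neutral bars. Then $D\Theta^{-1}z\in J^2$. If $D\Theta^{-1}z=\sum u_iv_i$ with $D$-cocycles $u_i,v_i\in J$ of degree $2$, then $\rho(z)=\sum u_i\otimes v_i$.

## 4. Proof of Theorem 1

### Step 1. The first four families

We use the following standard fact [Be, §3.5]. The cohomology ring of $(\mathbb Z/p)^h$ over $k$ is polynomial on $h$ generators of degree $1$ if $p=2$. For odd $p$, it is the tensor product of an exterior algebra on $h$ generators of degree $1$ and a polynomial algebra on $h$ generators of degree $2$.

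Here $h=|P|$, and the additive functions $x_a=[a]$ form a basis of $H^1$. Put $y_a=\chi(U_1,U_2)^a$. This is a group cocycle, because $\chi$ satisfies the cocycle identity over $\mathbb Z$ and taking $a$-th powers is additive. If $p=2$, then $y_a=x_a^2$.

If $p$ is odd, the $y_a$ can serve as the polynomial generators. Indeed, $y_a$ is not a coboundary, since the only possible one-letter word of its weight is the cocycle $[pa]$. Moreover, the weights $pa$ differ from one another and from the weights $b+c$, $b<c$, of the products $x_bx_c$. So the $y_a$ form a basis of $H^2$ modulo products.

For every $p$, we therefore have the following bases:

- for $\mathcal H^2$, the $x_ax_b$ with $a<b$ and $\omega^{a+b}=1$;
- for $\mathcal H^3$, those $x_ax_bx_c$ $(a<b<c)$, $y_ax_b$ $(a<b)$ and $x_ay_b$ $(a\le b)$ whose weight $N$ satisfies $\omega^N=1$.

On these elements, the definition of $\Phi$ gives

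$$
\begin{aligned}
\Phi(x_ax_b)&=(\omega^a-1)[a|b],&
\Phi(x_ax_bx_c)&=(\omega^a-1)(\omega^{-c}-1)[a|b|c],\\
\Phi(y_ax_b)&=(\omega^{pa}-1)E_0(pa,b),&
\Phi(x_ay_b)&=(1-\omega^a)E_1(a,pb).
\end{aligned}
$$

All four scalars are nonzero. So the first four families of Theorem 1 are cocycles, and they form a basis of $\operatorname{im}\alpha$.

By Theorem 2, it remains to show that the $\Gamma$'s are cocycles and that $\rho$ maps them to a basis of

$$
K=\ker(\mathcal H^2\otimes\mathcal H^2\to\mathcal H^4).
$$

### Step 2. The $\Gamma$'s are cocycles

Since $(U+U')^{a+b}=(U^a+U'^a)(U^b+U'^b)$, a letter $a+b$ splits in (2) as the sum of $a|b$ and $b|a$. This also holds when $a=b$. A letter in $P$ does not split. For a quadruple in $\mathcal Q$ we have $\omega^{a+c}=1$, so

$$
\partial[a|b+c|d]=(\omega^{a+b}-1)[a|b|c|d].
$$

This is zero in Case 1. In the other cases, $\partial\Gamma=0$ follows from the identities below.

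- *Case 2.* With $W=[a|b|c|d]-[b|a|d|c]$,
$$
\begin{aligned}
\partial([a|b+c|d]-[b|a+d|c])&=(\omega^{a+b}-1)W,\\
\partial([a|b|c+d]-[a+b|d|c])&=-(\omega^b-1)W.
\end{aligned}
$$
- *Case 3.* Here $\omega^a=\omega^b$ and $\partial[a|b|2c]=-2(\omega^a-1)[a|b|c|c]$.
- *Cases 4, 5.* With $W=[a|b|c|d]+[b|a|c|d]$,
$$
\begin{aligned}
\partial([a|b+c|d]+[b|a+c|d])&=(\omega^{2a}-1)W,\\
\partial[a+b|c|d]&=-(\omega^a-1)W.
\end{aligned}
$$

Since $\Gamma\in J$, formula (3) gives $\delta\Gamma=0$.

### Step 3. Their images are triangular

No word of $\Gamma$ has a neutral bar. As $D\Theta^{-1}\Gamma\in J^2$, we can compute it by keeping only the terms whose new bar is neutral. Each term has four letters from $P$, so only its middle bar can be neutral. Thus only the words $[a|b+c|d]$, $[b|a+d|c]$ and $[b|a+c|d]$ contribute. Wherever these occur in $\Gamma$, they have $m(w)=(\omega^a-1)(\omega^b-1)$. We obtain

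$$
(\omega^a-1)(\omega^b-1)\,\rho(\Gamma)=x_ax_c\otimes x_bx_d+
\begin{cases}
x_ax_b\otimes x_cx_d&\text{in Case 1},\\
-x_bx_d\otimes x_ax_c&\text{in Case 2},\\
0&\text{in Case 3},\\
x_bx_c\otimes x_ax_d&\text{in Cases 4, 5}.
\end{cases}\tag{6}
$$

The tensors $e_\tau=x_ax_c\otimes x_bx_d$, for $\tau=(a,b,c,d)\in\mathcal S$, form a basis of $\mathcal H^2\otimes\mathcal H^2$. Order them by the weight $b+d$ of the right factor.

If $b=c$ in Case 1, or $a=b$ in Case 4, then $p$ is odd and the right side of (6) is $2e_\tau$. Otherwise, the second term of (6) is zero or has a right factor of weight greater than $b+d$. In Case 2, this uses $c\ge2d>b+d$. By triangularity,

$$
\{\rho(\Gamma(\tau)):\tau\in\mathcal Q\}\ \sqcup\ \{e_\tau:\tau\in\mathcal S\setminus\mathcal Q\}
$$

is a basis of $\mathcal H^2\otimes\mathcal H^2$. The first family lies in $K$. It is therefore a basis of $K$ once we show that the cup product is injective on the span of the second family.

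### Step 4. The remaining products are independent

By the definition of $\mathcal Q$, a quadruple in $\mathcal S\setminus\mathcal Q$ is of one of two types:

- **(i)** $a<c\le b<d$;
- **(ii)** $a,b<c\le d$ and $\omega^{a+b}\ne1$, with $a\le b$ whenever $\omega^a=\omega^b$.

In (ii), $b\ne c$ because $\omega^{a+b}\ne\omega^{a+c}$. For odd $p$, all the inequalities are strict, so the four entries are distinct. For $p=2$, the cohomology ring is polynomial. In either case, $x_ax_cx_bx_d$ is a nonzero monomial up to sign. It suffices to show that the multiset $\{a,b,c,d\}$ determines the quadruple.

Sort the multiset as $r_1\le r_2\le r_3\le r_4$.

If $\omega^{r_1+r_2}=1$, the type is (i), and $(a,c,b,d)=(r_1,r_2,r_3,r_4)$.

Otherwise the type is (ii), with $(c,d)=(r_3,r_4)$ and $\{a,b\}=\{r_1,r_2\}$. If $\omega^{r_1}\ne\omega^{r_2}$, the condition $\omega^{a+c}=1$ determines $a$. If $\omega^{r_1}=\omega^{r_2}$, the condition $a\le b$ does.

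This completes the proof of Theorem 1. ∎

## 5. Comparison with the printed statement

Our $(a,b,c,d)$ is $(q_1,q_2,q_3,q_4)$ in [M2], and our $[i|j|l]$ is $F(i,j,l)$. Theorem 1 differs from the printed statement in four places. Changes (A) and (B) already appear in [N1], which also uses a different polynomial in Case 3. I know [Ma] only through [N2], and claim no priority for any of the corrections.

**(A) The family $\Psi$ is deleted.** The printed list contains polynomials

$$
\Psi(n,b)=\bigl((\omega U_1+U_2)^n-(U_1+U_2)^n+(1-\omega^n)U_1^n\bigr)U_3^b
$$

with $0<n<q$ and $\omega^{n+b}=1$. By (3), $\Psi(n,b)=-\delta[n|b]$. For example, for $q=9$ and $\omega=-1$, the list contains the nonzero coboundary $\Psi(5,3)$.

**(B) For $p=2$, quadruples with $b=c$ are excluded.** They give $[a|2b|d]$. This belongs to the second family if $2b<d$, and is a scalar multiple of $E_1(a,2d)$ if $2b=d$. Excluding them removes redundancy and leaves the span unchanged.

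**(C) A coefficient in Case 3 is corrected.** The printed coefficient of $[a|b|2c]$ is $\frac12(\omega^a-1)$. Step 2 shows that only $\frac12(\omega^a+1)$ gives a cocycle.

**(D) Case 5 allows $c=d$.** The printed condition is $c<d$. For $q=16$ and $\omega$ of order $3$, it omits the quadruple $(4,1,8,8)$, of weight $21$. The only printed polynomial of that weight is the coboundary $\Psi(13,8)$.

The missing class can also be checked directly. The word $[8|5|8]$ is a cocycle, since $\omega^9=\omega^{12}=1$. If it were $\delta g$, then $g$ would involve $[13|8]$ or $[8|13]$. The coboundaries of these words contain $[5|8|8]$ and $[8|8|5]$ respectively, with nonzero coefficients. Neither term arises from any other monomial, because $16$ is not an allowed exponent. So $[8|5|8]$ is not a coboundary.

**Alternative representatives.** In [N1], $\Gamma$ is replaced by $[a|2c|b]$ in Case 3 and by $[c|a+b|d]$ in Cases 4 and 5. These are cocycles, since every bar that $D$ inserts in them is neutral. Their images under $\rho$ are nonzero multiples of

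$$
x_ax_c\otimes x_cx_b\qquad\text{and}\qquad x_cx_a\otimes x_bx_d+x_cx_b\otimes x_ax_d.
$$

These agree with the right side of (6) up to sign. So Theorem 1 also holds with those representatives.
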